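\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,enumitem,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\blm}{\overline{\lambda}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\cip}{\overset{\mathcal{P}}{\longrightarrow}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Universality of Spectral Initialization for High-Dimensional Nonconvex Estimation}
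\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyze the spectral initialization method for generalized linear measurements when the sensing vectors are not Gaussian. The known exact descriptions of this method, beginning with that of Lu and Li, rely on rotational invariance. We prove a variational formula for the leading eigenvalues of the data matrix under a weak concentration hypothesis on quadratic forms. The coordinates of a sensing vector may be dependent and heavy-tailed. Its weight may depend on it in any way and may be unbounded below. It follows that the Gaussian phase transition and cosine similarity are universal. They hold for every delocalized signal when the entries are i.i.d.\ with tail probabilities $o(t^{-4})$, and this tail condition cannot be weakened. They also hold for most signals under every isotropic log-concave or $8$-wise independent sign ensemble. For localized signals universality can fail, and the variational formula gives the correct limits.
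\end{abstract}

\section{Introduction}

Suppose that a unit vector $\xi\in\F^n$, where $\F=\R$ or $\C$, is observed through sensing vectors $a_1,\dots,a_m\in\F^n$ and conditionally independent responses
\[
y_i\sim f(y\mid \xi^*a_i).
\]
Phase retrieval, quantized sensing and single-index regression all have this form. Fitting $\xi$ is typically a nonconvex problem, so iterative solvers need a good starting point. The spectral method \cite{Li92,NJS13,CC15} obtains one by choosing a preprocessing function $\mathcal T$ and computing a unit leading eigenvector $x_1$ of
\begin{equation}\label{eq:D}
D_m=\frac1m\sum_{i=1}^m z_i\,a_ia_i^*,\qquad z_i=\mathcal T(y_i).
\end{equation}
Its accuracy is measured by the squared cosine similarity $\rho(\xi,x_1)=|\xi^*x_1|^2$.

Lu and Li \cite[Theorem 1]{LL} found the limits of $\rho$ and of the top two eigenvalues of $D_m$ as $m/n\to\alpha$, for real Gaussian $a_i$ and bounded nonnegative $z_i$. The limits undergo a phase transition between $\rho=0$ and $\rho>0$. Their simulations with Rademacher vectors followed the same curve, and they left a proof for non-Gaussian entries as an open problem.

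That theorem has since been extended to complex vectors and signed weights by Mondelli and Montanari \cite{MM}, and it has been used to optimize $\mathcal T$ \cite{MM,LAL}. There are versions for correlated Gaussian vectors \cite{ZJVM24}, for Gaussian multi-index models \cite{KZM,DDMK,KMP}, and for Haar and orthogonally invariant sensing matrices \cite{DBMM,ZJVM26}. All of these ensembles are rotationally invariant, possibly after whitening. In the Gaussian case one can rotate $\xi$ to a coordinate vector, after which the weights are independent of all the other coordinates. For Rademacher vectors and a flat signal there is no such reduction: $z_i$ depends on every coordinate of $a_i$.

Less is known without invariance. Dudeja and Bakhshizadeh \cite{DB} prove universality for a fixed number of linearized message passing iterations with Hadamard matrices, which does not determine the leading eigenvector. P\'ech\'e \cite{Peche} finds the limiting bulk spectrum of \eqref{eq:D} for sub-Gaussian entries and general data-dependent positive weights. She also locates outliers for Gaussian vectors, and remarks on an extension to symmetric sub-Gaussian entries, when the weight is a function of the norm of finitely many coordinates. Chafa\"i and Tikhomirov \cite{CT} determine the edges of unweighted isotropic sample covariance matrices under weak tail assumptions. The local laws of \cite{FMPW,MaMi} require concentration of quadratic forms of the columns, which fails for $\sqrt{z_i}\,a_i$ when $z_i$ fluctuates \cite{Peche}.

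In this paper we settle the universality problem of \cite{LL} for i.i.d.\ entries, as a consequence of a more general result.

(a) \emph{A variational formula.} Theorem~\ref{thm:main} determines any fixed number of leading eigenvalues of $B+D_m$, for every bounded deterministic matrix $B$. It assumes no model for the dependence of $z_i$ on $a_i$, no independence of coordinates, and no lower bound on $z_i$.

(b) \emph{Universality.} Theorem~\ref{thm:univ} shows that the Gaussian limits of the eigenvalues and of $\rho$ hold for i.i.d.\ entries with tails $o(t^{-4})$ whenever $\norm{\xi}_\infty\to0$. They also hold for most $\xi$ in a large class of ensembles with dependent coordinates. Corollary~\ref{cor:multi} treats correlated designs and multi-index models.

(c) \emph{Sharpness.} The tail condition cannot be weakened (Proposition~\ref{prop:sharp}), and the condition on $\xi$ cannot be dropped (Example~\ref{ex:local}).

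Section~\ref{sec:results} states these results and works out two examples. The variational formula is proved in Section~\ref{sec:proof} and is evaluated for index models in Section~\ref{sec:univ}. Section~\ref{sec:disc} describes what remains open.

\emph{Notations}: We consider a sequence of problems indexed by $n$, and we usually omit the index. The eigenvalues of a Hermitian matrix $A$ are $\lm_1(A)\ge\lm_2(A)\ge\cdots$, and $\preceq$ is the positive semidefinite order. The operator, Frobenius and trace norms are $\norm{A}$, $\norm{A}_F$ and $\norm{A}_1$. For a scalar $t$, the matrix $A\vee t$ is obtained by raising to $t$ every eigenvalue of $A$ that is smaller than $t$. The positive constants $c,C$ do not depend on $n$ and may change from line to line. An event holds w.h.p.\ if its probability tends to one. We put $\beta=1$ if $\F=\R$ and $\beta=2$ if $\F=\C$. Complex standard Gaussian variables are circular with unit variance.

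\section{Main Results}\label{sec:results}

\subsection{Technical Assumptions}

For each $n$, let $(a_i,z_i)$, $1\le i\le m$, be independent copies of a pair $(a,z)\in\F^n\times\R$. The variational formula uses four assumptions.

\begin{enumerate}[label={(A.\arabic*)},leftmargin=3em]
\item\label{a:ratio} $m/n\to\alpha\in(0,\infty)$.
\item\label{a:ui} The matrix $\Sigma=\E\,aa^*$ satisfies $\norm{\Sigma}\le C$ and $\Tr\Sigma\ge cn$. The family $\{|v^*a|^2: n\ge1,\ \norm v=1\}$ is uniformly integrable.
\item\label{a:quad} For every $\eps>0$, with the supremum taken over deterministic Hermitian matrices,
\[
\sup_{\norm Q_F\le1}\PP\big(|a^*Qa-\Tr\Sigma Q|>\eps\sqrt n\big)=o(1/n).
\]
\item\label{a:z} The weight $z$ converges in law to a real random variable $z_\infty$. The number $\tau=\max\{0,\operatorname{ess\,sup}z_\infty\}$ is finite, and $z\le\tau$ almost surely for every $n$.
\end{enumerate}

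These assumptions concern only the marginal laws of $a$ and $z$, so the coupling between the two is arbitrary. Taking Hermitian and skew-Hermitian parts shows that \ref{a:quad} extends to all complex matrices $Q$.

For the universality theorem we return to generalized linear measurements.

\begin{enumerate}[label={(A.\arabic*)},leftmargin=3em,start=5]
\item\label{a:channel} Given $a$, the weight $z$ has law $P_{\xi^*a}$. The kernel $s\mapsto P_s$ does not depend on $n$ and is weakly continuous at Lebesgue-almost every $s$. Let $s_\infty$ be standard Gaussian and let $z_\infty$ have conditional law $P_{s_\infty}$. The number $\tau=\max\{0,\operatorname{ess\,sup}z_\infty\}$ is finite, every $P_s$ is supported in $(-\infty,\tau]$, and $\PP(z_\infty\ne0)>0$.
\end{enumerate}

This allows trimming and quantization. Some continuity is needed, because changing $P_s$ on a countable set has no effect on Gaussian data but can change the weights completely for Rademacher data. We consider two classes of sensing vectors.

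\begin{enumerate}[label={(D.\arabic*)},leftmargin=3em]
\item\label{d:iid} The coordinates of $a$ are independent copies of a fixed variable $\omega$ with $\E\omega=0$, $\E|\omega|^2=1$, and, if $\F=\C$, $\E\omega^2=0$. Moreover,
\begin{equation}\label{eq:tail}
\lim_{t\to\infty}t^4\,\PP(|\omega|>t)=0.
\end{equation}
\item\label{d:dep} $\F=\R$, $\E a=0$, $\Sigma=I$, and $\E(v^\top a)^4\le C$ for all unit $v$. Assumption \ref{a:quad} holds, and $\Var(a^\top Qa)\le\sigma_n^2\norm Q_F^2$ for all real $Q$, where $\sigma_n^2=o(n/\log n)$.
\end{enumerate}

A finite fourth moment implies \eqref{eq:tail}. Appendix~\ref{app:cond} shows that \ref{d:iid} implies \ref{a:ui} and \ref{a:quad}. It also shows that \ref{d:dep} contains all centered isotropic log-concave vectors and all vectors of $8$-wise independent uniform signs.

\subsection{Main Results: Asymptotic Characterizations}

Let $J=\{q>0:\tau q<1\}$. For $q\in J$ and an $n\times n$ matrix $X$, define
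\begin{equation}\label{eq:M}
w_q(z)=\frac{z}{1-qz},\qquad M(q)=\E\big[w_q(z)\,aa^*\big],\qquad \av X=\frac1m\Tr\Sigma X.
\end{equation}
For a Hermitian matrix $B$, put
\begin{equation}\label{eq:Lambda}
\Lambda_k(B)=\inf_{X\succ0,\ \av X\in J}\ \lm_k\big(B+X^{-1}+M(\av X)\big).
\end{equation}
This is a deterministic number that depends on $n$. Finally, let
\[
\psi(\lm)=\frac{\lm}{\alpha}+\E\frac{\lm z_\infty}{\lm-z_\infty},\qquad \lm>\tau.
\]

\begin{theorem}\label{thm:main}
Assume \ref{a:ratio}--\ref{a:z}. Fix $k\ge1$, and let $B$ be deterministic and Hermitian with $\norm B\le C$.
\begin{enumerate}
\item $\lm_k(B+D_m)-\Lambda_k(B)\cip0$.
\item If $\Sigma=I$ and $B$ has rank $o(n)$, then
\begin{equation}\label{eq:iso}
\Lambda_k(B)=\inf_{\lm>\tau}\max\big\{\psi(\lm),\ \lm_k\big(B+M(1/\lm)\big)\big\}+o(1).
\end{equation}
\item For each fixed $t>0$, every unit leading eigenvector $x_1$ of $D_m$ satisfies
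\begin{equation}\label{eq:vec}
\frac{\Lambda_1(0)-\Lambda_1(-tB)}{t}-o_{\PP}(1)\ \le\ x_1^*Bx_1\ \le\ \frac{\Lambda_1(tB)-\Lambda_1(0)}{t}+o_{\PP}(1).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Formula \eqref{eq:Lambda} is modeled on Lehner's formula for the edge of a free operator \cite{Lehner}. Variational formulas of this kind for free and Gaussian covariance models appear in \cite{PvH,MS,KMP}. Here the weight and the vector stay inside the same expectation $M(q)$. In this way one formula accounts for the bulk edge and for all the outliers that their dependence creates above it.
\end{remark}

Under \ref{a:channel} we also need the function
\[
\phi(\lm)=\E\frac{\lm z_\infty|s_\infty|^2}{\lm-z_\infty},\qquad\lm>\tau.
\]
Dominated convergence gives
\begin{equation}\label{eq:deriv}
\psi'(\lm)=\frac1\alpha-\E\frac{z_\infty^2}{(\lm-z_\infty)^2},\qquad
\phi'(\lm)=-\E\frac{z_\infty^2|s_\infty|^2}{(\lm-z_\infty)^2}.
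\end{equation}
Thus $\psi$ is strictly convex and tends to infinity, while $\phi$ is convex and strictly decreasing. We define the values of these functions and of their derivatives at $\tau$ as right limits, which may be infinite. Let $\blm$ be the minimizer of $\psi$ on $[\tau,\infty)$.

\begin{theorem}\label{thm:univ}
Assume \ref{a:ratio} and \ref{a:channel}. If \ref{d:iid} holds and $\norm\xi_\infty\to0$, then the following hold.
\begin{enumerate}
\item $\lm_k(D_m)\cip\psi(\blm)$ for every fixed $k\ge2$.
\item If $\phi(\blm)>\psi(\blm)$, then the equation $\phi=\psi$ has a unique solution $\lm^\star>\blm$, and
\[
\lm_1(D_m)\cip\psi(\lm^\star)>\psi(\blm),\qquad
\rho(\xi,x_1)\cip\frac{\psi'(\lm^\star)}{\psi'(\lm^\star)-\phi'(\lm^\star)}>0.
\]
\item If $\phi(\blm)\le\psi(\blm)$, then $\lm_1(D_m)\cip\psi(\blm)$. If in addition the inequality is strict or $\psi'(\blm)=0$, then $\rho(\xi,x_1)\cip0$.
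\end{enumerate}
If \ref{d:dep} holds instead, there are subsets $\mathcal G_n$ of the unit sphere, with uniform measure tending to one, such that the same conclusions hold whenever $\xi\in\mathcal G_n$. These sets depend only on the law of $a$.
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorem 1]{LL} force $\blm>\tau$, and hence $\psi'(\blm)=0$. The limits above are then those of \cite{LL}, with the critical point included. We do not use their divergence condition at $\tau$ or their positive correlation condition. Without the former, the limit of $\rho$ is left undetermined in one boundary case: $\blm=\tau$, $\psi'(\tau)>0$ and $\phi(\tau)=\psi(\tau)$.
\end{remark}

The next statement transfers Gaussian results for correlated designs \cite{ZJVM24} and multi-index models \cite{KZM} to non-Gaussian data.

\begin{corollary}\label{cor:multi}
Assume \ref{a:ratio}. Let $a=Ag$, where $g$ satisfies \ref{d:iid} and $A$ is a deterministic $n\times n$ matrix with $\norm A\le C$ and $\norm A_F^2\ge cn$. Fix $r$, and let $\Xi\in\F^{n\times r}$ be such that $A^*\Xi$ has orthonormal columns and entries tending uniformly to zero. Assume \ref{a:channel} with $\Xi^*a\in\F^r$ in place of $\xi^*a$. Let $D_m^{\rm G}$ and $x_1^{\rm G}$ come from the same model with standard Gaussian $g$. Then, for $k$ and $B$ as in Theorem~\ref{thm:main},
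\[
\lm_k(B+D_m)-\lm_k(B+D^{\rm G}_m)\cip0.
\]
If $\lm_1(D_m^{\rm G})-\lm_2(D_m^{\rm G})\ge c$ w.h.p., then also $x_1^*Bx_1-(x_1^{\rm G})^*Bx_1^{\rm G}\cip0$.
\end{corollary}

For weights that are bounded away from zero, condition \eqref{eq:tail} is necessary as well as sufficient.

\begin{proposition}\label{prop:sharp}
Assume \ref{a:ratio}, $\norm\xi_\infty\to0$, and $0<c_0\le z\le\tau$. Suppose that \ref{d:iid} holds except that \eqref{eq:tail} fails. Then for every $K>0$,
\[
\limsup_{n\to\infty}\ \PP\big(\lm_1(D_m)\ge K\ \text{ and }\ \rho(\xi,x_1)\le2\tau/K\big)>0.
\]
\end{proposition}

\subsection{Worked Examples}

\begin{example}[Optimal phase retrieval without truncation]
Let $y=|\xi^*a|^2$ and $\mathcal T(y)=1-1/y$, with $\mathcal T(0)=0$. This is the optimal design of Luo, Alghamdi and Lu \cite{LAL}. It is unbounded below, so results for bounded weights reach it only through approximations. Theorem~\ref{thm:univ} applies to it directly, with $\tau=1$. Writing $\lm=1+b$ and $Y=|s_\infty|^2$, we get
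\[
\phi(\lm)-\psi(\lm)=\lm\Big(\E\frac{(Y-1)^2}{1+bY}-\frac1\alpha\Big),\qquad
\psi'(\lm)=\frac1\alpha-\E\frac{(Y-1)^2}{(1+bY)^2}.
\]
Note that $\E(Y-1)^2=2/\beta$. If $\alpha\le\beta/2$, then $\blm=1$ and $\psi(1)-\phi(1)=\psi'(1)\ge0$, so $\rho\cip0$. If $\alpha>\beta/2$, let $b^\star>0$ solve $\E[(Y-1)^2/(1+b^\star Y)]=1/\alpha$. At $\lm=1+b^\star$ we have $\phi=\psi$ and $\psi'=-b^\star\phi'>0$. Hence
\[
\rho(\xi,x_1)\cip\frac{b^\star}{1+b^\star}.
\]
The optimal Gaussian threshold of \cite{MM} and the optimal Gaussian cosine similarity of \cite{LAL} are therefore attained by this one function, for all the ensembles and signals in Theorem~\ref{thm:univ}.
\end{example}

\begin{example}[A localized signal]\label{ex:local}
Let $a$ have independent uniform signs, and let $z$ be the indicator of $|\xi^\top a|>1$. If $\norm\xi_\infty\to0$, the threshold is the Gaussian one from \cite{LL}, namely $\frac{\pi e}{2}\PP(|s_\infty|>1)\approx1.35$. Now take $\xi=(e_1+e_2)/\sqrt2$, so that $z$ is the indicator that the first two coordinates agree. The matrix $\frac{\lm-1}{\lm}M(1/\lm)$ has eigenvalue $1$ on $\xi$, eigenvalue $0$ on $e_1-e_2$, and eigenvalue $1/2$ on the remaining coordinates. By \eqref{eq:iso},
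\[
\Lambda_1(t\xi\xi^\top)\to\inf_{\lm>1}\max\Big\{\frac\lm\alpha+\frac{\lm}{2(\lm-1)},\ \frac{\lm}{\lm-1}+t\Big\}.
\]
Differentiating at $t=0$, as in Section~\ref{sec:pfuniv}, gives $\rho\cip\max\{0,(\alpha-2)/(\alpha+2)\}$. The threshold has moved to $\alpha=2$.
\end{example}

\section{Proof of the Main Results}\label{sec:proof}

\subsection{Overview}

This section proves Theorem~\ref{thm:main}. We assume \ref{a:ratio}--\ref{a:z} and take $n$ large throughout.

For the upper bound we show that $X^{-1}+M(q)+\eps I$ dominates $D_m$ as a matrix. We add the samples one at a time and track the trace of a resolvent. This is the barrier method of Batson, Spielman and Srivastava \cite{BSS}, which was applied to random vectors in \cite{SV,CT}. The idea of an extra shift that keeps the resolvent regular comes from \cite{CT}. Our barrier moves by the \emph{matrix} $M(q)/m$ at each step, and this compensates for the dependence between $z_i$ and $a_i$ in all directions at once.

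For the lower bound we show that an empty interval near the top of the spectrum produces a competitor $X$ in \eqref{eq:Lambda}. This uses a leave-one-out computation in the tradition of \cite{SB,BZ,LC}.

We will often use the elementary relations
\begin{equation}\label{eq:w}
-\frac1q\le w_q(z)\le\frac{\tau}{1-\tau q}\quad(q\in J),\qquad w_q(z)-w_p(z)=(q-p)\,w_q(z)w_p(z).
\end{equation}
They show that $w_q(z)$ and $M(q)$ are nondecreasing in $q$, whatever the sign of $z$. They also show that both are bounded and Lipschitz in $q$ on compact subsets of $J$, uniformly in $n$ and $z\le\tau$.

\subsection{A Matrix Barrier}

We first move the variational problem away from the boundary of its domain.

\begin{lemma}\label{lem:min}
The sequence $\Lambda_k(B)$ is bounded. For every $\eps>0$ there is $\delta>0$ such that, for all large $n$, some deterministic $X\succ0$ and $q$ satisfy
\begin{equation}\label{eq:slack}
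\norm X\le1/\delta,\qquad \av X+\delta\le q\le1/\delta,\qquad \tau q\le1-\delta,
\end{equation}
and $\lm_k(B+X^{-1}+M(q))\le\Lambda_k(B)+\eps$.
\end{lemma}

\begin{IEEEproof}
Taking $X$ to be a small multiple of $I$ gives $\Lambda_k(B)\le C_0$. Let $\eps\le1/2$, and let $X_0$ be feasible in \eqref{eq:Lambda} with objective value $x_0\le C_0+1$. Put $X_1=(X_0^{-1}+\eps I)^{-1}$ and $q_1=\av{X_1}$. By monotonicity, $X_1$ is feasible with value at most $x_0+\eps$.

Write $z_-=\max\{-z,0\}$ and
\[
\mu(q)=\sup_n\Big\lVert\E\Big[\frac{qz_-}{1+qz_-}\,aa^*\Big]\Big\rVert.
\]
The function $\mu$ is bounded, and $M(q)\succeq-\mu(q)I/q$. Tightness of $z$ and the uniform integrability in \ref{a:ui} give $\mu(q)\to0$ as $q\downarrow0$. We now have
\[
\lm_k(X_1^{-1})\le C+\mu(q_1)/q_1.
\]
So $X_1$ dominates $(C+\mu(q_1)/q_1)^{-1}$ times a projection of rank $n-k+1$. By \ref{a:ui}, this yields $Cq_1+\mu(q_1)\ge c$. It follows that $q_1\ge c_1$ and $\lm_k(X_1^{-1})\le K$, with constants $c_1,K>0$ that do not depend on $\eps$ or $X_0$. In particular $x_0+\eps\ge-\norm B-\mu(q_1)/q_1\ge-C$, so $\Lambda_k(B)$ is bounded below.

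Now choose $X_0$ with $x_0\le\Lambda_k(B)+\eps$, and set
\[
X=(1-\eps)(X_1\vee K^{-1}),\qquad q=(1-\eps/2)q_1.
\]
At most $k-1$ eigenvalues are raised, so $\av X\le(1-\eps)q_1+O(1/m)$. Together with $\norm{X_1}\le1/\eps$, this gives \eqref{eq:slack}. Also $X^{-1}\preceq X_1^{-1}+2\eps KI$ and $M(q)\preceq M(q_1)$. The last assertion follows with $(2+2K)\eps$ in place of $\eps$.
\end{IEEEproof}

\begin{proposition}\label{prop:barrier}
If deterministic $X\succ0$ and $q$ satisfy \eqref{eq:slack} for a fixed $\delta>0$, then for every $\eps>0$,
\[
D_m\preceq X^{-1}+M(q)+\eps I\qquad\text{w.h.p.}
\]
\end{proposition}

\begin{IEEEproof}
Write $M=M(q)$. Choose a constant $\gamma>0$ with $\gamma\Tr X/m\le\delta/4$, and put
\[
S=\Sigma+\gamma I,\qquad \Psi(N)=\frac1m\Tr SN^{-1},\qquad L=\frac1{\gamma\delta\eps}.
\]
Start from $N_0=X^{-1}$, for which $\Psi(N_0)\le q-3\delta/4$. Given $N_{i-1}\succ0$, let $h_i$ be the least $h\ge0$ such that $\norm{(N_{i-1}+hI)^{-1}}_F^2\le Lm$. Then define
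\[
A_i=N_{i-1}+h_iI,\qquad G_i=(A_i+M/m)^{-1},\qquad N_i=G_i^{-1}-z_ia_ia_i^*/m.
\]
If some $N_i$ is not positive definite, stop and set all later $G_j$ to zero. Note that $G_i$ depends only on the first $i-1$ samples.

\emph{Step 1: The change of $\Psi$ in one step.} For $0\le h<h_i$, the derivative of $\Psi(N_{i-1}+hI)$ in $h$ is at most $-\gamma L$. Hence
\[
\Psi(A_i)\le\Psi(N_{i-1})-\gamma Lh_i.
\]
Since $A_i\succeq(Lm)^{-1/2}I$ and $\norm M\le C$, we have $0\prec G_i\preceq2A_i^{-1}$. Therefore $\norm{G_i}_F^2\le4Lm$, and the positive semidefinite matrix $W_i=G_iSG_i/m$ has bounded trace. The resolvent identity, used twice, gives
\[
A_i^{-1}=G_i+\frac{G_iMG_i}{m}+\frac{G_iMA_i^{-1}MG_i}{m^2}\succeq G_i+\frac{G_iMG_i}m.
\]
Consequently,
\begin{equation}\label{eq:drift}
\av{G_i}\le\frac1m\Tr SG_i\le\Psi(N_{i-1})-\gamma Lh_i-\frac1m\Tr W_iM.
\end{equation}
Let $q_i=a_i^*G_ia_i/m\ge0$, and suppose that $q_i\le q$. Then $z_iq_i<1$, so $N_i\succ0$. By the Sherman--Morrison formula and the monotonicity of $w$,
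\[
N_i^{-1}=G_i+\frac{w_{q_i}(z_i)}{m}G_ia_ia_i^*G_i\preceq G_i+\frac{w_q(z_i)}mG_ia_ia_i^*G_i.
\]
Combining this with \eqref{eq:drift} gives
\begin{equation}\label{eq:step}
\Psi(N_i)\le\Psi(N_{i-1})-\gamma Lh_i+\frac{Y_i}m,\qquad Y_i=w_q(z_i)\,a_i^*W_ia_i-\Tr W_iM.
\end{equation}

\emph{Step 2: Two likely events.} The variables $Y_i$ are defined whether or not $q_i\le q$. By the definition of $M$, they are martingale differences. Lemma~\ref{lem:ui} in Appendix~\ref{app:aux} shows that they are uniformly integrable and that
\begin{equation}\label{eq:ev1}
\max_{j\le m}\frac1m\sum_{i\le j}Y_i\le\delta/4\qquad\text{w.h.p.}
\end{equation}
Next, apply \ref{a:quad} conditionally on $G_i$, using $\norm{G_i}_F^2\le4Lm$. A union bound gives
\begin{equation}\label{eq:ev2}
q_i\le\av{G_i}+\delta/4\quad\text{for all }i\le m,\qquad\text{w.h.p.}
\end{equation}

\emph{Step 3: Induction.} Work on the events \eqref{eq:ev1} and \eqref{eq:ev2}. If $q_j\le q$ for all $j<i$, then summing \eqref{eq:step} gives $\Psi(N_{i-1})\le q-\delta/2$. By \eqref{eq:drift} and \eqref{eq:ev2}, $q_i\le q-\delta/4+O(1/m)\le q$. Thus the process never stops, and
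\[
0<\Psi(N_m)\le q-\gamma L\sum_{i}h_i.
\]
This shows that $\sum_ih_i\le\eps$. Since $0\prec N_m=X^{-1}+M+(\sum_ih_i)I-D_m$, the proposition follows.
\end{IEEEproof}

We record two consequences. First, taking $z\equiv1$, $q=1/2$ and $X$ a small multiple of $I$ gives
\begin{equation}\label{eq:cov}
\Big\lVert\frac1m\sum_ia_ia_i^*\Big\rVert\le C,\quad\text{and hence}\quad\max_i\norm{a_i}^2\le Cm,\qquad\text{w.h.p.}
\end{equation}
Second, let $H=B+D_m$. For any fixed $\theta>0$, tightness gives $K_0$ such that w.h.p.\ at most $\theta n$ weights are below $-K_0$. By \eqref{eq:cov}, $H$ is then a matrix of bounded norm minus a positive semidefinite matrix of rank at most $\theta n$. Choose $\theta$ small and use \ref{a:ui}. We obtain a constant $K$ such that the spectral projection $P$ of $H$ on $[-K,K]$ satisfies
\begin{equation}\label{eq:bulk}
\av P\ge c\qquad\text{w.h.p.}
\end{equation}

\subsection{Asymptotic Limit of the Resolvent}

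Let $x$ be a bounded deterministic real sequence, fix $\eta>0$, and put $\zeta=x+\ii\eta$. From now on we use the notation
\[
G=(\zeta I-H)^{-1},\qquad G_i=(\zeta I-H+z_ia_ia_i^*/m)^{-1},\qquad q=\E\av G,\qquad q_i=a_i^*G_ia_i/m.
\]
The imaginary part of $G$ is $-\eta((xI-H)^2+\eta^2I)^{-1}$. Hence \eqref{eq:bulk} shows that $\im q$ is negative and bounded away from zero. The definitions \eqref{eq:M} make sense for such $q$, with $|w_q(z)|\le1/|\im q|$ and $\im w_q(z)\le0$. It follows that
\[
R=(\zeta I-B-M(q))^{-1}
\]
exists and satisfies $\norm R\le1/\eta$.

\begin{proposition}\label{prop:res}
We have $\av G-q\cip0$ and $\max_i|q_i-q|\cip0$. Moreover, $\E|u^*(G-R)v|\to0$ uniformly over deterministic unit vectors $u,v\in\C^n$. In particular, $q=\av R+o(1)$.
\end{proposition}

\begin{IEEEproof}
Constants in this proof may depend on $\eta$. The matrix $G-G_i$ has rank at most one and norm at most $2/\eta$, so $|\av G-\av{G_i}|\le C/m$. By the bounded differences inequality, $\PP(|\av G-q|>\delta)$ is exponentially small for each $\delta>0$. Since $\norm{G_i}_F\le\sqrt n/\eta$, assumption \ref{a:quad} now gives
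\begin{equation}\label{eq:qi}
\PP(|q_i-q|>\delta)=o(1/m).
\end{equation}
This proves the first two claims. The Sherman--Morrison formula gives
\begin{equation}\label{eq:SM}
G-G_i=\frac{w_{q_i}(z_i)}mG_ia_ia_i^*G_i,\qquad z_ia_i^*G=w_{q_i}(z_i)\,a_i^*G_i.
\end{equation}

Take arbitrary sequences of unit vectors $u,v$. The variables $U_i=|u^*G_ia_ia_i^*G_iv|$ are uniformly integrable by Lemma~\ref{lem:ui}. By \eqref{eq:qi}, $|w_{q_i}(z_i)|\le2/|\im q|$ outside an event of probability $o(1/m)$. Therefore
\begin{equation}\label{eq:ES}
m\,\E|u^*(G-G_i)v|^2\le o(1)+C\,\E\big[U_i\min\{1,U_i/m\}\big]\to0.
\end{equation}
The Efron--Stein inequality yields $\Var(u^*Gv)\to0$.

It remains to compute the mean. From $G-R=R(D_m-M(q))G$ and \eqref{eq:SM},
\begin{align*}
u^*(G-R)v={}&\frac1m\sum_iu^*R\big(w_q(z_i)a_ia_i^*-M(q)\big)G_iv\\
&+\frac1m\sum_i\big(w_{q_i}(z_i)-w_q(z_i)\big)u^*Ra_ia_i^*G_iv-\frac1m\sum_iu^*RM(q)(G-G_i)v.
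\end{align*}
The first average has mean zero, because $G_i$ is independent of $(a_i,z_i)$. It is uniformly integrable by Lemma~\ref{lem:ui}. The second tends to zero in probability, since $\max_i|w_{q_i}(z_i)-w_q(z_i)|\cip0$ by the identity in \eqref{eq:w}, and $\E|u^*Ra_ia_i^*G_iv|\le C$. The third tends to zero in probability by \eqref{eq:ES}. The left side is bounded by $2/\eta$. So the second line is uniformly integrable, and it tends to zero in $L^1$. Thus $\E\,u^*(G-R)v\to0$. As the sequences $u,v$ were arbitrary, the convergence is uniform. In particular $\norm{\E G-R}\to0$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Part 1.} Lemma~\ref{lem:min} and Proposition~\ref{prop:barrier} give $\lm_k(H)\le\Lambda_k(B)+2\eps$ w.h.p., for every $\eps>0$.

Suppose that the matching lower bound fails. Then for some $\eps>0$, along a subsequence, $\lm_k(H)\le\Lambda_k(B)-2k\eps$ with probability bounded away from zero. The interval $(\Lambda_k(B)-2k\eps,\Lambda_k(B))$ contains $k$ disjoint open intervals of length $2\eps$. On the event in question, one of them contains no eigenvalue. Hence there is a bounded deterministic sequence
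\begin{equation}\label{eq:x}
x\le\Lambda_k(B)-\eps
\end{equation}
such that the following event $\mathcal E$ has probability bounded away from zero: the spectrum of $H$ is at distance at least $\eps$ from $x$, and at most $k-1$ eigenvalues exceed $x$.

On $\mathcal E$, let $\widehat G=(xI-H)^{-1}$, and let $P_-$ be the spectral projection of $H$ on $(x,\infty)$. Apply Proposition~\ref{prop:res} at $\zeta=x+\ii\eta$, with $\eta$ small and fixed. On $\mathcal E$,
\[
\norm G\le\norm{\widehat G}\le1/\eps,\qquad\norm{G-\widehat G}\le\eta/\eps^2,\qquad \widehat G\succeq-P_-/\eps.
\]
The event $\mathcal E$ meets every event that holds w.h.p. We can therefore bound deterministic quantities by using one outcome in such an intersection. In the next four steps, $c$, $C$ and the constants in $O(\cdot)$ do not depend on $\eta$, and $n$ is large depending on $\eta$.

\emph{Step 1: The number $q$ is almost real and positive.} On such an outcome, $q=\av{\widehat G}+O(\eta)$. By \eqref{eq:bulk},
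\[
C\ge\av{\widehat G}\ge\frac{\av P}{K+|x|}-O(1/m)\ge c.
\]
Thus $\im q=O(\eta)$, and $p=\re q$ satisfies $c\le p\le C$.

\emph{Step 2: We have $1-\tau p\ge c$.} This is trivial if $\tau=0$, so let $0<\eta<\tau$. By \ref{a:z}, w.h.p.\ a positive fraction of the indices, depending on $\eta$, have $z_i\ge\tau-\eta$. By \eqref{eq:cov}, $\sum_ia_i^*P_-a_i/m\le Ck$. So one of those indices has $a_i^*P_-a_i/m\le\eta$. For this index, \eqref{eq:SM} gives
\[
\frac1{1-z_iq_i}=1+\frac{z_i}ma_i^*Ga_i.
\]
The right side has modulus at most $C$ and real part at least $1-O(\eta)\ge1/2$. Hence $\re(1-z_iq_i)\ge1/(2C^2)$. Since $z_iq_i=\tau p+O(\eta)$, the claim follows.

\emph{Step 3: A deterministic matrix with few negative eigenvalues.} By Steps 1 and 2, $p$ lies in a compact subset of $J$ that does not depend on $\eta$. Thus $|w_q(z)|\le|w_p(z)|\le C$, and \eqref{eq:w} gives $\norm{M(q)-M(p)}=O(\eta)$. The Hermitian matrix
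\[
N=xI-B-M(p)
\]
therefore satisfies $\norm N\le C$ and $\norm{N-R^{-1}}=O(\eta)$. Proposition~\ref{prop:res}, applied to the leading singular vectors of $R$, gives $\norm R\le2/\eps$. For small $\eta$ it follows that $N$ is invertible, with
\[
\norm{N^{-1}-R}=O(\eta),\qquad\av{N^{-1}}=p+O(\eta).
\]
Suppose that $N$ had $k$ negative eigenvalues, with orthonormal eigenvectors forming the columns of $V$. Then $V^*N^{-1}V\preceq-cI$. As $V$ is deterministic, Proposition~\ref{prop:res} gives an outcome in $\mathcal E$ for which $\norm{V^*(\widehat G-N^{-1})V}=O(\eta)$. For small $\eta$, the matrix $\widehat G$ would then have $k$ negative eigenvalues, contrary to the definition of $\mathcal E$. So $N$ has at most $k-1$ negative eigenvalues.

\emph{Step 4: The competitor.} Take $X=|N|^{-1}$. The matrix $X-N^{-1}$ has bounded norm and rank at most $k-1$, so $\av X=p+O(\eta)$. For small $\eta$ this makes $X$ feasible in \eqref{eq:Lambda}, and in operator norm
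\[
B+X^{-1}+M(\av X)=xI+(|N|-N)+O(\eta).
\]
Since $|N|-N$ has rank at most $k-1$, we get $\Lambda_k(B)\le x+O(\eta)$. For small $\eta$ this contradicts \eqref{eq:x}.

\emph{Part 2.} Write $\overline w(q)=\E\,w_q(z_\infty)$, so that $\psi(1/q)=1/(\alpha q)+\overline w(q)$. Let $\Phi(\lm)$ denote the maximum in \eqref{eq:iso}. By monotonicity, $\Phi(\lm+\delta)\le\Phi(\lm)+\delta/\alpha$ for $\delta>0$. Also, $\Phi(\tau+1)$ is bounded in $n$, and $\psi(\lm)/\lm\to1/\alpha$ as $\lm\to\infty$. Hence, for $\delta\le1$ and a constant $K'$,
\begin{equation}\label{eq:compact}
\inf_{\lm>\tau}\Phi(\lm)\le\min_{\tau+\delta\le\lm\le K'}\Phi(\lm)\le\inf_{\lm>\tau}\Phi(\lm)+\delta/\alpha.
\end{equation}

Let $q$ range over a compact subset of $J$. By duality,
\[
\norm{M(q)-\E w_q(z)\,I}_1=\sup_{Q=Q^*,\ \norm Q\le1}\E\big[w_q(z)(a^*Qa-\Tr Q)\big]=o(n).
\]
Indeed, $(a^*Qa-\Tr Q)/n$ is uniformly integrable by Lemma~\ref{lem:ui}, and it tends to zero in probability, uniformly in $Q$, by \ref{a:quad}. Moreover, $\E w_q(z)\to\overline w(q)$ uniformly, by \ref{a:z} and \eqref{eq:w}. Thus, for each $\eps>0$, all but $o(n)$ eigenvalues of $B+M(q)$ are within $\eps$ of $\overline w(q)$.

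For the upper bound in \eqref{eq:iso}, let $1/q$ attain the minimum in \eqref{eq:compact}, and set
\[
x=\Phi(1/q)+2\eps,\qquad N=xI-B-M(q),\qquad X=(N\vee\eps)^{-1}.
\]
All but $o(n)$ eigenvalues of $N$ are at least $1/(\alpha q)+\eps$, so $\av X<q$ for large $n$. Therefore
\[
B+X^{-1}+M(\av X)\preceq xI+\big((N\vee\eps)-N\big).
\]
The last term has rank at most $k-1$, and so $\Lambda_k(B)\le x$.

For the lower bound, take $X$ and $q$ from Lemma~\ref{lem:min}, and let $x=\lm_k(B+X^{-1}+M(q))$. Clearly $x\ge\lm_k(B+M(q))$. By the min-max principle, all but $o(n)$ eigenvalues of $X^{-1}$ are at most $x-\overline w(q)+\eps$. Hence
\[
q\ge\av X\ge\frac{1/\alpha-o(1)}{x-\overline w(q)+\eps},
\]
which gives $x+\eps\ge\psi(1/q)-o(1)$. So $\Phi(1/q)\le\Lambda_k(B)+2\eps+o(1)$. Letting $\eps$ and $\delta$ tend to zero proves \eqref{eq:iso}.

\emph{Part 3.} We have $\lm_1(D_m\pm tB)\ge\lm_1(D_m)\pm t\,x_1^*Bx_1$. Now apply Part 1.\hfill$\blacksquare$

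\section{Universality and Phase Transitions}\label{sec:univ}

By Theorem~\ref{thm:main}, it remains to compare the deterministic matrix $M(q)$ with its Gaussian counterpart $M^{\rm G}(q)$ in operator norm.

\subsection{Comparison with Gaussian Sensing Vectors}

Let $\Sigma=I$. For $\theta\in\F^n$, put
\[
\chi(\theta)=\E\,e^{\ii\re\theta^*a},\qquad F(\theta)=\E\big[e^{\ii\re\theta^*a}aa^*\big].
\]
For a standard Gaussian vector these equal $\chi^{\rm G}(\theta)=e^{-\norm\theta^2/(2\beta)}$ and $F^{\rm G}(\theta)=\chi^{\rm G}(\theta)(I-\theta\theta^*/\beta^2)$. Define
\[
\Delta(\theta)=|\chi(\theta)-\chi^{\rm G}(\theta)|+\norm{F(\theta)-F^{\rm G}(\theta)}.
\]

\begin{lemma}\label{lem:transfer}
Fix $r$, let $V\in\F^{n\times r}$ have orthonormal columns, and assume \ref{a:channel} with index $s=V^*a$. If $\Delta(Vt)\to0$ for every $t\in\F^r$, then \ref{a:z} holds, and $\norm{M(q)-M^{\rm G}(q)}\to0$ uniformly on compact subsets of $J$.
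\end{lemma}

\begin{IEEEproof}
By L\'evy's continuity theorem, $s$ converges in law to $s_\infty$. The integral against $P_s$ of a bounded continuous function on $(-\infty,\tau]$ is bounded and almost everywhere continuous in $s$. This gives \ref{a:z}. The same observation applies to $h(s)=\int w_q\,dP_s$, for fixed $q\in J$.

Let $v$ be any sequence of unit vectors, and pass to a subsequence along which $V^*v\to u$. Consider the probability measures
\[
\nu_n(\cdot)=\E\big[|v^*a|^2\,\mathbf 1\{s\in\cdot\}\big].
\]
Their Gaussian counterparts converge in total variation to the measure $\nu$ with density $1-\norm u^2+|u^*s|^2$ relative to the law of $s_\infty$. The characteristic function of $\nu_n$ is $v^*F(Vt)v$, so $\nu_n$ converges weakly to $\nu$. Since $h$ is bounded and $\nu$-almost everywhere continuous, both $v^*M(q)v=\int h\,d\nu_n$ and $v^*M^{\rm G}(q)v$ tend to $\int h\,d\nu$. The matrices are Hermitian, so $\norm{M(q)-M^{\rm G}(q)}\to0$. Uniformity in $q$ follows from \eqref{eq:w}.
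\end{IEEEproof}

\begin{lemma}\label{lem:iid}
Under \ref{d:iid}, if $\norm\theta\le C$ and $\norm\theta_\infty\to0$, then $\Delta(\theta)\to0$.
\end{lemma}

\begin{IEEEproof}
Let $E_j=\exp(\ii\re\overline\theta_j\omega)$, and define
\[
\chi_j=\E E_j,\qquad u_j=\frac{\E\,\omega E_j}{\chi_j},\qquad v_j=\frac{\E\,\overline\omega E_j}{\chi_j},\qquad d_j=\frac{\E|\omega|^2E_j}{\chi_j}.
\]
By independence, $\chi(\theta)=\prod_j\chi_j$ and
\[
F(\theta)=\chi(\theta)\big(uv^\top+\diag(d_j-u_jv_j)\big).
\]
Since $\omega$ has finite variance, Taylor expansion gives, uniformly in $j$,
\[
\chi_j=1-\frac{|\theta_j|^2}{2\beta}+o(|\theta_j|^2),\quad u_j=\frac{\ii\theta_j}\beta+o(|\theta_j|),\quad v_j=\frac{\ii\overline\theta_j}\beta+o(|\theta_j|),\quad d_j=1+o(1).
\]
Thus $\chi-\chi^{\rm G}\to0$ and $\norm{uv^\top+\theta\theta^*/\beta^2}\to0$, while the diagonal term differs from $I$ by $o(1)$ in norm.
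\end{IEEEproof}

Hall and Li \cite{HL} and Leeb \cite{Leeb} showed that conditional moments given a typical projection are close to the Gaussian ones. The next lemma is a form of that principle which requires no density and only the moment bounds in \ref{d:dep}.

\begin{lemma}\label{lem:generic}
Under \ref{d:dep}, there are subsets $\mathcal G_n$ of the unit sphere, with measure tending to one, such that $\Delta(t\xi)\to0$ for every $t\in\R$ and every sequence $\xi\in\mathcal G_n$.
\end{lemma}

\begin{IEEEproof}
Fix $t$, let $g$ be standard Gaussian in $\R^n$, and put $\theta=tg/\sqrt n$ and $\kappa=e^{-t^2/2}$. Let $a'$ be an independent copy of $a$. By \ref{d:dep},
\[
\norm a^2/n\cip1,\qquad\E(a^\top a')^2=n,\qquad\E(a^\top a')^4\le C\,\E\norm a^4\le Cn^2.
\]
Write $\varpi(a)=\exp(-t^2\norm a^2/(2n))$. Then $\E_g\chi(\theta)=\E\varpi(a)\to\kappa$ and $\E_g|\chi(\theta)|^2=\E\varpi(a-a')\to\kappa^2$. So $\chi(\theta)\cip\kappa$.

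\emph{The first moment.} Let $b(\theta)=\E[a\,e^{\ii\theta^\top a}]$. We have
\[
\E_g\norm b^2=\E\big[a^\top a'\,\varpi(a-a')\big]=\norm{\E\,a\varpi(a)}^2+t^2\,\E\Big[\frac{(a^\top a')^2}n\,\Theta\Big],
\]
where $\Theta=\varpi(a)\varpi(a')\int_0^1e^{rt^2a^\top a'/n}dr$. The variable $\Theta$ lies in $[0,1]$ and tends to $\kappa^2$ in probability. Since $a$ is centered and isotropic, $\norm{\E\,a\varpi(a)}^2\le\E(\varpi(a)-\kappa)^2\to0$. Hence $\E_g\norm b^2\to t^2\kappa^2$. Also,
\[
\E_g\,\theta^\top b=\ii t^2\,\E\big[\varpi(a)\norm a^2/n\big]\to\ii t^2\kappa.
\]
Expanding the square gives $\E_g\norm{b-\ii\kappa\theta}^2\to0$.

\emph{The second moment.} With $d=a-a'$, consider
\[
\Gamma=\chi(\theta)F(\theta)-bb^\top=\tfrac12\,\E\big[dd^\top e^{\ii\theta^\top(a+a')}\big].
\]
Its mean is $\E_g\Gamma=\frac12\E[dd^\top\varpi(a+a')]$. By the Cauchy--Schwarz inequality and the fourth moment bound, $\norm{\E_g\Gamma-\kappa^2I}\to0$.

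Let $Z(g)$ be the real or the imaginary part of $\Gamma$, which is a real symmetric matrix, and let $g'$ be an independent copy of $g$. The Maurey--Pisier inequality \cite[Theorem 2.2]{Pisier}, followed by the bound for matrix Gaussian series \cite[Theorem 4.1.1]{Tropp}, gives
\[
\E\norm{Z-\E Z}\le\frac\pi2\,\E\Big\lVert\sum_jg'_j\,\partial_jZ(g)\Big\rVert\le\frac\pi2\sqrt{2\log(2n)}\ \E\Big\lVert\sum_j(\partial_jZ)^2\Big\rVert^{1/2}.
\]
For a real unit vector $v$,
\[
\sum_j\norm{(\partial_jZ)v}^2=\frac{t^2}{4n}\big\lVert\E\big[h\,(v^\top d)\,d\,(a+a')^\top\big]\big\rVert_F^2,
\]
where $h$ is the sine or the cosine of $\theta^\top(a+a')$. If $\norm Q_F\le1$, then
\[
d^\top Q(a+a')=(a^\top Qa-a'^\top Qa')+a^\top Qa'-a'^\top Qa
\]
has $L^2$ norm at most $2\sigma_n+2$. By duality and the Cauchy--Schwarz inequality, the Frobenius norm above is at most $\sqrt2(2\sigma_n+2)$. Therefore
\[
\E_g\norm{\Gamma-\E_g\Gamma}\le C|t|(\sigma_n+1)\sqrt{\log(2n)/n}\to0.
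\]
It follows that $F=(\Gamma+bb^\top)/\chi=\kappa(I-\theta\theta^\top)+o_\PP(1)$ in operator norm. Hence $\Delta(\theta)\cip0$.

\emph{The sets $\mathcal G_n$.} The function $\Delta$ is bounded, and it is Lipschitz by the fourth moment bound, uniformly in $n$. So $\Delta(t\xi)\cip0$ for the uniformly distributed vector $\xi=g/\norm g$. By dominated convergence, $\Omega(\xi)=\int\Delta(t\xi)e^{-|t|}dt$ has mean tending to zero. Put $\mathcal G_n=\{\xi:\Omega(\xi)\le(\E\Omega)^{1/2}\}$. By Markov's inequality its measure tends to one. Along any sequence $\xi\in\mathcal G_n$ we have $\Omega(\xi)\to0$, and the Lipschitz bound then gives $\Delta(t\xi)\to0$ for every $t$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:univ}}\label{sec:pfuniv}

In both settings, Appendix~\ref{app:cond} and Lemmas~\ref{lem:transfer}--\ref{lem:generic} show that \ref{a:ratio}--\ref{a:z} hold. They also show that
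\[
M(1/\lm)=\overline w(1/\lm)\,(I-\xi\xi^*)+\phi(\lm)\,\xi\xi^*+o(1)
\]
in operator norm, locally uniformly in $\lm>\tau$, since the main term is $M^{\rm G}(1/\lm)$. We have $\overline w(1/\lm)<\psi(\lm)$. Substitute this expansion into \eqref{eq:iso}, using \eqref{eq:compact} for both $M$ and $M^{\rm G}$. We obtain $\Lambda_k(0)\to\psi(\blm)$ for $k\ge2$, which is the first claim. We also obtain
\[
\Lambda_1(t\xi\xi^*)\to\ell(t)=\inf_{\lm>\blm}\max\{\psi(\lm),\ \phi(\lm)+t\}.
\]
The range $\lm\le\blm$ can be omitted because both functions decrease there. By Theorem~\ref{thm:main}, $\lm_1(D_m)\cip\ell(0)$. By \eqref{eq:vec}, $\rho(\xi,x_1)$ lies between the left and right derivatives of $\ell$ at zero, up to $o_\PP(1)$.

On $(\blm,\infty)$, the function $\psi-\phi$ has a positive continuous derivative. It increases from $t_0=\psi(\blm)-\phi(\blm)\in[-\infty,\infty)$ to infinity. For $t\le t_0$ we have $\ell(t)=\psi(\blm)$. For $t>t_0$, let $\lm_t>\blm$ be the solution of $\psi-\phi=t$. Then
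\[
\ell(t)=\psi(\lm_t),\qquad\ell'(t)=\frac{\psi'(\lm_t)}{\psi'(\lm_t)-\phi'(\lm_t)}.
\]
This proves the second claim, where $t_0<0$, and the third claim when $t_0>0$. If $t_0=0$, then $\ell(0)=\psi(\blm)$, and $\lm_t\downarrow\blm$ as $t\downarrow0$. By \eqref{eq:deriv}, $-\phi'(\lm_t)$ stays bounded away from zero. So $\psi'(\blm)=0$ implies $\ell'(t)\to0$. As $\ell$ is continuous, both of its one-sided derivatives at zero then vanish.\hfill$\blacksquare$

\subsection{Proofs of Corollary~\ref{cor:multi} and Proposition~\ref{prop:sharp}}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:multi}]
Assumptions \ref{a:ui} and \ref{a:quad} pass from $g$ to $Ag$, and the two models have the same $\Sigma$ and $\tau$. Apply Lemmas~\ref{lem:transfer} and \ref{lem:iid} to $g$, with $V=A^*\Xi$. They give \ref{a:z} and, after conjugation by $A$, $\norm{M(q)-M^{\rm G}(q)}\to0$ locally uniformly. Take the pair $(X,q)$ of Lemma~\ref{lem:min} for either model, and use $X$ in \eqref{eq:Lambda} for the other. Since $\av X\le q$, monotonicity gives $\Lambda_k(B)-\Lambda_k^{\rm G}(B)\to0$. This proves the first claim.

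Under the additional hypothesis, both data matrices therefore have a gap of at least some constant $\gamma>0$, w.h.p. For a unit vector $u$, write $|u^*x_1|^2=1-\sigma^2$ with $\sigma\ge0$, so that $\norm{uu^*-x_1x_1^*}_1=2\sigma$. For $t>0$,
\[
u^*(D_m+tB)u\le\lm_1(D_m)-\gamma\sigma^2+t\,x_1^*Bx_1+2t\sigma\norm B.
\]
Maximizing over $\sigma$, we find that
\[
0\le\frac{\lm_1(D_m+tB)-\lm_1(D_m)}t-x_1^*Bx_1\le\frac{t\norm B^2}\gamma.
\]
The same bound holds for $D_m^{\rm G}$. Use the first claim, and then let $t\downarrow0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:sharp}]
Choose $t_l\to\infty$ with $t_l^4\,\PP(|\omega|>t_l)\ge c$, and take $n=\lfloor c_0t_l^2/(2\alpha K)\rfloor$. Along this sequence, $mn\,\PP(|\omega|>t_l)$ is bounded away from zero. So is the probability that one of the $mn$ independent entries exceeds $t_l$ in modulus. On that event, for large $l$, a diagonal entry of $D_m$ is at least $c_0t_l^2/m\ge K$.

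By the central limit theorem, $|\xi^*a|^2$ converges in law to $|s_\infty|^2$. Both have mean one, so the sequence is uniformly integrable. Since $D_m\succeq0$, Lemma~\ref{lem:ui} gives
\[
\lm_1(D_m)\,\rho(\xi,x_1)\le\xi^*D_m\xi\le\frac\tau m\sum_i|\xi^*a_i|^2\le2\tau\qquad\text{w.h.p.}
\]
The proposition follows.
\end{IEEEproof}

\section{Discussion}\label{sec:disc}

Under \ref{a:ratio}--\ref{a:z}, the leading eigenvalues of $D_m$ are asymptotically determined by $\alpha$, $\tau$, $\Sigma$ and the matrices $M(q)$. Universality of the spectral method thus reduces to a statement about a single sample, namely that $M(q)$ is close to its Gaussian value. We end with three questions that this work does not answer.

\emph{Rates and fluctuations.} Our assumptions are qualitative, and we prove convergence in probability without a rate. We do not determine the fluctuations of $\rho$ or its behavior in the critical window.

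\emph{Structured sensing matrices.} The barrier argument needs independent samples. It does not cover the invariant ensembles of \cite{DBMM,ZJVM26}, or coded diffraction patterns, where one random mask generates $n$ dependent sensing vectors.

\emph{Matrix-valued preprocessing.} In general Gaussian multi-index models, the optimal spectral threshold is attained with matrix weights \cite{DDMK,KMP}. We have treated scalar weights only. It is natural to ask whether \eqref{eq:Lambda} extends to that setting with a matrix in place of the parameter $q$.

\appendices

\section{Sufficient Conditions for the Assumptions to Hold}\label{app:cond}

\emph{Independent coordinates.} Assume \ref{d:iid}. By \eqref{eq:tail}, $\E|\omega|^3<\infty$. For martingale differences, the inequalities of Burkholder and Minkowski give $\norm{\sum_jY_j}_{L^3}^2\le C\sum_j\norm{Y_j}_{L^3}^2$. Hence $\E|v^*a|^3\le C$ for unit $v$, which proves \ref{a:ui}.

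Let $Q$ be Hermitian with $\norm Q_F\le1$, and write $\omega_j$ for the coordinates of $a$. The same inequality, applied twice, bounds $\sum_j\overline\omega_j\sum_{l<j}Q_{jl}\omega_l$ in $L^3$. So the off-diagonal part of $a^*Qa$ exceeds $\eps\sqrt n$ in modulus with probability $O(n^{-3/2})$.

The centered diagonal part is $\sum_jY_j$, where $Y_j=Q_{jj}(|\omega_j|^2-1)$. By \eqref{eq:tail}, there is a bounded nonincreasing function $r(t)\to0$ such that $\PP(\lvert|\omega|^2-1\rvert>t)\le r(t)/t^2$ for all $t>0$. Since $\sum_jQ_{jj}^2\le1$,
\[
\sum_j\PP(|Y_j|>t)\le\min\{n,\ r(t)/t^2\}.
\]
Let $\widetilde Y_j=Y_j\mathbf 1\{|Y_j|\le\sqrt n\}$. With probability $1-o(1/n)$, we have $\widetilde Y_j=Y_j$ for all $j$. Integrating the tail bound and using $\E Y_j=0$ gives
\[
\sum_j|\E\widetilde Y_j|=O(n^{-1/2}),\qquad\sum_j\E\widetilde Y_j^2=O(\log n),\qquad\sum_j\E\widetilde Y_j^4\le\int_0^{\sqrt n}4t\,r(t)\,dt=o(n).
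\]
Therefore $\E(\sum_j\widetilde Y_j)^4=o(n)$. By Markov's inequality, $\PP(|\sum_j\widetilde Y_j|>\eps\sqrt n)=o(1/n)$. All these bounds are uniform in $Q$, so \ref{a:quad} holds.

\emph{Dependent coordinates.} Let $a$ be real, centered and isotropic, with $\E(v^\top a)^4\le C$ for unit $v$. For symmetric $Q$ with $\norm Q_F\le1$, write $U=a^\top Qa-\Tr Q$. If $\E U^4=o(n)$ uniformly in $Q$, then \ref{a:quad} holds by Markov's inequality, and we can take $\sigma_n^2=o(\sqrt n)$. So \ref{d:dep} holds.

For $8$-wise independent uniform signs, the moments involved equal those of independent signs. They are bounded by hypercontractivity.

For centered isotropic log-concave vectors, the bound on $\E(v^\top a)^4$ is classical. Klartag \cite{Klartag} proved that $\Var h(a)\le C_P\,\E\norm{\nabla h(a)}^2$ for locally Lipschitz $h$, with $C_P\le C\log n$. Here $\nabla U=2Qa$, and $\E\norm{Qa}^4\le C$ by Minkowski's inequality. Applying the Poincar\'e inequality to $U$ and to $U^2$ gives
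\[
\E U^2\le4C_P,\qquad\E U^4\le(\E U^2)^2+C\,C_P(\E U^4)^{1/2}.
\]
Hence $\E U^4=O(\log^2n)$, and \ref{d:dep} holds.

\section{An Auxiliary Lemma}\label{app:aux}

\begin{lemma}\label{lem:ui}
\begin{enumerate}
\item Assume \ref{a:ui}. The variables $a^*Wa$ form a uniformly integrable family as $n$ varies and $W$ ranges over the random complex matrices that are independent of $a$ and satisfy $\norm W_1\le C$.
\item If $(Y_i)_{i\le m}$ is a uniformly integrable triangular array of martingale differences, then $m^{-1}\E\max_{j\le m}|\sum_{i\le j}Y_i|\to0$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
By the singular value decomposition and the inequality $2|u^*a||v^*a|\le|u^*a|^2+|v^*a|^2$, the quantity $|a^*Wa|/C$ is at most a convex combination of terms $|v^*a|^2$ with unit $v\in\F^n$. When $\F=\R$, we split complex vectors into real and imaginary parts to see this. The coefficients and the vectors depend only on $W$. The first claim now follows from the de la Vall\'ee-Poussin criterion and Jensen's inequality, applied conditionally on $W$.

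For the second claim, truncate $Y_i$ at level $K$ and subtract the conditional mean. Use Doob's $L^2$ inequality for the truncated part and the triangle inequality for the remainder. This gives
\[
\frac1m\,\E\max_{j\le m}\Big|\sum_{i\le j}Y_i\Big|\le\frac{2K}{\sqrt m}+2\sup_i\E\big[|Y_i|\mathbf 1\{|Y_i|>K\}\big].
\]
Let $m\to\infty$ and then $K\to\infty$.
\end{IEEEproof}

\end{document}
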